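# CERES: An Interpretable Classifier with Certified Shapley Maps for Gravitational Wave Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

The CASPER pipeline pairs a lightweight gravitational-wave classifier with attribution maps that appear to trace the chirp. Neither its false-alarm rate nor its maps come with a guarantee. We introduce CERES (Certified Evidence by Random-order Evaluation of Strain), in which one predictor supplies both the detection statistic and the map. In Gaussian or sub-Gaussian noise, for any network weights and any waveform, the attribution in a time-frequency region gives a lower confidence bound on the true signal-to-noise ratio (SNR) in that region. The tail exponent is optimal and independent of the region's size. We determine all linear symmetric attribution rules that admit such a certificate, and show that the Shapley value is the most powerful of them. With the Bayes predictor, CERES attains the Neyman–Pearson limit, and its mean map recovers the signal's energy distribution with the least error possible for a certified map. A two-detector version controls false alarms under arbitrary glitches. All results are theoretical, and we report no measurements on detector data.

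**Keywords:** gravitational waves; methods: data analysis; methods: statistical; neural networks

## 1. Introduction

Searches for compact binaries rest on matched filtering [1]. In Gaussian noise the optimal statistic is the likelihood ratio marginalised over waveforms [2], which a neural network can represent [3]. Deep learning is also competitive in real noise: Sage reports 11.2% more detections than a PyCBC benchmark at one false alarm per month [4].

Rai, Verma and Somya added interpretability with CASPER [5], a ResNet followed by a FastSHAP explainer [6]. They report an area under the ROC curve (AUC) of 0.915 on real events, and maps that follow the chirp. Their evidence for the maps is visual inspection and a masking test. Neither shows that a highlighted region contains a signal, since a classifier can also be sensitive to noise.

Existing statistical guarantees for attributions are narrower than this problem requires. SHAP-XRT [7] relates a Shapley value to a test of whether one feature affects a model's output. Selective inference gives a p-value for a selected salient region by conditioning on its selection [8], and has recently been applied to Shapley-based feature selection [9]. Sudjianto and Burakov [10] study the log-likelihood-ratio game used below, including its Shapley values and their population means. To our knowledge, no earlier work turns the values of a Shapley map into confidence bounds on signal strength, or determines which attribution rules allow this.

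In this paper we do both, with no loss of detection power in Gaussian noise. We borrow products of predictive likelihood ratios from sequential testing and universal inference [11,12], and random-order prediction from density estimation [13,14]. The optimality of the Bayes factor is classical. Our contributions are the certificate (Theorem 1), the link between training loss and Shapley error (Theorem 2), the characterisation of valid rules (Theorem 3), and the recovery and glitch bounds (Theorems 4 and 5). We describe the pipeline first, then its guarantees, limits and cost.

## 2. Methods

### 2.1 Data Model and Conditioning

The strain is whitened and expanded in an orthonormal time-frequency basis. We call the coefficients pixels and write

$$x=h+z\in\mathbb R^n ,$$

where $h$ is an arbitrary waveform and $z$ is noise. Whitening matters, because Shapley values can blame a clean feature when the noise is correlated [15]. We use two noise models.

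- **(N1)** The $z_j$ are independent, with standard normal density $g$.
- **(N2)** For all $j$ and real $a$, $\mathbb E[e^{az_j}\mid z_i,\ i\ne j]\le e^{a^2/2}$.

Model (N2) includes (N1). It also allows dependent noise, and unknown, drifting variances bounded by one.

For a region $R\subseteq[n]=\{1,\dots,n\}$, the true SNR is $\rho_R=(\sum_{j\in R}h_j^2)^{1/2}$. An observer who knew the waveform would assign pixel $j$ the log-likelihood ratio

$$\ell_j=h_jx_j-h_j^2/2=h_j^2/2+h_jz_j .$$

We write $\ell(R)=\sum_{j\in R}\ell_j$, and likewise for other maps. The symbol $\mathbb E_0$ refers to pure (N1) noise. The symbol $\mathbb E_\pi$ refers to (N1) noise plus a signal drawn from a population $\pi$ of bounded support.

### 2.2 Pipeline Architecture and Training

#### 2.2.1 System Overview

A *predictor* sees the pixels in a set $S$ and returns a positive probability density $q_j(\cdot\mid x_S)$ for each hidden pixel $j$. Revealing that pixel yields the evidence

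$$\Delta_j(S)=\log\frac{q_j(x_j\mid x_S)}{g(x_j)} .$$

A *plan* is an ordering of the pixels together with a context $S_j$ for each pixel, made up of pixels that precede $j$. The plan is *full* if each $S_j$ contains all predecessors of $j$. Plans are chosen independently of the data. The map and the detection statistic are

$$\phi_j=\text{average over plans of }\Delta_j(S_j),\qquad T=\sum_j\phi_j .$$

The average may run over $M$ sampled plans or over a whole distribution of plans. Unless stated otherwise, orderings are uniformly random.

#### 2.2.2 Classifier

A *mixture predictor* outputs a distribution $\nu_j$ for the signal amplitude, so that

$$\Delta_j(S)=\log\int e^{ax_j-a^2/2}\,d\nu_j(a\mid x_S).\tag{1}$$

A ResNet or U-Net can do this by reading the masked image and its mask and returning the parameters of $\nu_j$. It is trained to maximise the mean of $T$ on windows that contain signals. Training data must be independent of the window under test.

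#### 2.2.3 Shapley Explainer

Any existing classifier also defines a predictor. Rescale its positive, integrable score $F$ so that $\mathbb E_0F=1$, and set

$$\Lambda_S=\mathbb E_0[F\mid x_S],\qquad q_j=g\,\Lambda_{S\cup j}/\Lambda_S .$$

The average over all full plans is then the Shapley value of the *evidence game* $v(S)=\log\Lambda_S$. The increments telescope to $T=\log F$, so the classifier's ROC curve is unchanged.

The *Bayes predictor* is the case

$$F=\Lambda=\int e^{h'\cdot x-\|h'\|^2/2}\,d\pi(h').$$

It is a mixture predictor, with $\nu_j$ the posterior of $h_j$ given $x_S$. We denote its increments by $\Delta_j^*$.

## 3. Results

### 3.1 False Alarms and the Attribution Certificate

Define the *attributed SNR* of a region by $\hat\rho_R=\sqrt{2\max\{\phi(R),0\}}$.

**Theorem 1.** *Assume (N1) with any predictor, or (N2) with any mixture predictor. For every distribution of plans, waveform $h$, region $R$ and $u>0$,*

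$$\mathbb E\,e^{\phi(R)-\ell(R)}\le1,\tag{2}$$

$$\mathbb P(\hat\rho_R\ge\rho_R+u)\le e^{-u^2/2}.\tag{3}$$

*In particular, if $h=0$ then $\mathbb P(T\ge\tau)\le e^{-\tau}$.*

*Proof.* Fix one plan, and condition on the pixels preceding $j$. Under (N1),

$$e^{\Delta_j-\ell_j}=q_j(x_j\mid x_{S_j})/g(x_j-h_j)$$

has conditional mean one. For a mixture predictor, (1) gives

$$e^{\Delta_j-\ell_j}=\int e^{(a-h_j)z_j-(a-h_j)^2/2}\,d\nu_j(a),$$

whose conditional mean is at most one under (N2).

The factors belonging to earlier pixels are fixed by the conditioning. Removing factors from last to first therefore gives $\mathbb E\prod_{j\in R}e^{\Delta_j-\ell_j}\le1$. Jensen's inequality over plans gives (2).

If $\rho_R=0$, then $\ell(R)=0$, and Markov's inequality gives (3) and the false-alarm bound.

Otherwise, the same successive conditioning gives $\mathbb Ee^{s\ell(R)}\le e^{(s+s^2)\rho_R^2/2}$. For $0<\lambda<1$, put $s=\lambda/(1-\lambda)$. By Hölder's inequality,

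$$\mathbb Ee^{\lambda\phi(R)}\le\big(\mathbb Ee^{\phi(R)-\ell(R)}\big)^{\lambda}\big(\mathbb Ee^{s\ell(R)}\big)^{1-\lambda}\le\exp\frac{\lambda\rho_R^2}{2(1-\lambda)}.\tag{4}$$

Apply Markov's inequality to the event $\phi(R)\ge(\rho_R+u)^2/2$, with $\lambda=u/(\rho_R+u)$. The exponent is $u\rho_R/2-u(\rho_R+u)/2=-u^2/2$. ∎

The exponent cannot be improved. Under (N1), let $\nu_j$ be a point mass at $(\rho_R+u)h_j/\rho_R$ for $j\in R$. The probability in (3) is then the normal tail $\Phi(-u)$.

The theorem has two direct uses.

**Regions chosen after viewing the map.** Fix a family $\mathcal R$, such as all rectangles or a catalogue of chirp tracks. By a union bound, with probability at least $1-\alpha$,

$$\rho_R\ge\hat\rho_R-\sqrt{2\log(|\mathcal R|/\alpha)}\quad\text{for all }R\in\mathcal R .$$

**Pixel selection.** Call pixel $j$ faint if $|h_j|\le\eta$. By (4) with $\lambda=1/2$, the quantity $e_j=e^{(\phi_j-\eta^2)/2}$ has mean at most one on every faint pixel. Select the $k$ largest $e_j$, where $k$ is the largest index with $e_{(k)}\ge n/(\alpha k)$. This is the e-BH procedure, which controls the false discovery rate for arbitrarily dependent nonnegative variables of null mean at most one [16]. The expected fraction of faint pixels among those selected is therefore at most $\alpha$.

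### 3.2 Classification Performance and Calibration

Let $\psi(t)=e^t-1-t$. This convex loss satisfies

$$\psi(t)\ge t^2/(2+|t|).\tag{5}$$

For $t\ge0$ this follows from $\psi(t)\ge t^2/2$. For $t<0$ it is equivalent to $\tanh(|t|/2)\le|t|/2$.

Let $\phi^*$ be the Bayes map computed with full contexts on the same orderings as $\phi$. When all orderings are averaged, $\phi^*$ is the exact Shapley map of the optimal detector. Define the excess training loss

$$G=\mathbb E_\pi[\log\Lambda-T].$$

**Theorem 2.** *Under (N1), every predictor satisfies*

$$\mathbb E_\pi\,\psi(T-\log\Lambda)\le G,\qquad \mathbb E_\pi\sum_j\psi(\phi_j-\phi_j^*)\le G .$$

*The Bayes predictor with full plans has $T=\log\Lambda$, even for $M=1$. No classifier has higher recall for the population $\pi$ at any false-alarm probability.*

*Proof.* Since $\Lambda$ is the likelihood ratio, $\mathbb E_\pi e^{T-\log\Lambda}=\mathbb E_0e^T\le1$. This gives the first inequality.

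Fix a plan. Given the predecessors of $j$, the Bayes predictor is the true conditional density of $x_j$. Hence $e^{\Delta_j-\Delta_j^*}$ has mean one, and

$$\mathbb E_\pi\psi(\Delta_j-\Delta_j^*)=\mathbb E_\pi[\Delta_j^*-\Delta_j].$$

Sum over $j$, use $\sum_j\Delta_j^*=\log\Lambda$, and apply Jensen's inequality over plans. The last assertion is the Neyman–Pearson lemma. ∎

One training loss thus controls both the detection error and the Shapley error, with no factor of $n$. At the optimum, adding the prior log odds to $T$ gives the exact posterior log odds, so no Platt scaling is needed.

**Example.** This standard calculation shows that the guaranteed threshold leaves useful power. A 0.25 s window over 30–400 Hz has about 185 real coefficients. A bank of $K=15{,}000$ templates therefore stores fewer numbers than CASPER has parameters. Give each template norm 7 and equal prior weight. Consider any signal of in-window SNR at least 7 whose overlap with some template is at least 0.97.

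Keeping only that template's term in $\Lambda$ shows that $T$ is at least a normal variable with standard deviation 7 and mean

$$49(0.97-0.5)-\log K>13.41 .$$

At a guaranteed false-alarm probability of 0.0061, the threshold is $\tau\approx5.10$ and the recall exceeds $\Phi(1.18)>0.88$. With $a=13.41/7$, Theorem 1 also gives

$$1-\mathrm{AUC}\le\mathbb E\min\{1,e^{-T}\}\le\Phi(-a)+\frac{g(a)}{7-a}<0.041 .$$

CASPER reports recall 0.479 at this false-alarm probability, and AUC 0.915. These figures are not directly comparable with ours. CASPER uses real noise and windows that may contain only part of an event, whereas we assume (N1) and coverage by the bank.

### 3.3 Optimality of the Shapley Explainer

An *attribution rule* maps games $v$ with $v(\emptyset)=0$ to vectors $\phi\in\mathbb R^n$. We consider all rules that are linear in $v$ and symmetric under relabelling of pixels.

Call a rule *valid* if, under (N1), $\mathbb Ee^{\phi(R)}\le1$ for the evidence game of every positive score, every $h$, and every $R$ on which $h$ vanishes. This is the special case of (2) for regions containing only noise.

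**Theorem 3.** *A linear symmetric rule is valid if and only if*

$$\phi_j=\sum_{s=0}^{n-1}w_s\binom{n-1}{s}^{-1}\sum_{S\not\ni j,\ |S|=s}\big[v(S\cup j)-v(S)\big],\tag{6}$$

*where*

$$w_s\ge0,\qquad W_k:=\sum_{s\ge k}w_s\le\frac{n-k}{n}\quad(0\le k<n).\tag{7}$$

*Every valid rule satisfies Theorem 1 under (N1). For the Bayes score of any population, the Shapley rule $w_s=1/n$ maximises $\mathbb E_\pi\phi_j$ among valid rules, at every pixel simultaneously. No other valid rule does so for all populations.*

The proof is in Appendix A. It assumes neither the efficiency axiom nor the null-player axiom. Error control and power replace them.

**Consequence for CASPER.** Its stated explainer loss uses Bernoulli(1/2) masks $m$. Applied to a game $v$, with an optional completeness penalty $\kappa\ge0$, it is

$$\mathbb E(\phi\cdot m-v(m))^2+\kappa\big(\phi([n])-v([n])\big)^2 .$$

Expanding in the orthonormal variables $2m_j-1$, as in [17], gives, up to a constant,

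$$\tfrac14\|\phi-\beta\|^2+\big(\tfrac12\phi([n])-\mathbb Ev\big)^2+\kappa\big(\phi([n])-v([n])\big)^2,$$

where $\beta$ is the Banzhaf value. The minimiser is therefore $\beta+c\mathbf 1$ for a scalar $c$.

For $v(S)=\mathbf 1\{1,2\in S\}$ we have $\beta([n])=1$ and $\mathbb Ev=1/4$. The derivative in $c$ at zero is $n/4$, so $c\ne0$. For $n\ge3$, irrelevant pixels then receive attribution, which contradicts (6). Removing the shift does not help: the Banzhaf rule has $W_1=1-2^{1-n}>1-1/n$, which violates (7). This loss yields neither the Shapley value nor a valid rule, even if it is minimised exactly on the evidence game.

### 3.4 Attribution Maps and Chirp Morphology

Theorem 1 limits spurious attribution. We now show that the map also finds the signal. Let $\pi$ be uniform on $K$ templates and put $D=\log K$. Let $I\le D$ be the mutual information between $h\sim\pi$ and $x$.

**Theorem 4.** *Assume (N1), and use the Bayes predictor with any number of full plans. Suppose $h$ lies within Euclidean distance $\delta$ of a template.*

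*(a) The mean map recovers the energy distribution:*

$$\sum_j\big|\mathbb E\phi_j-h_j^2/2\big|\le D+\delta^2/2 .$$

*(b) For each region $R$, with probability at least $1-3e^{-u^2/2}$,*

$$-D-(\delta+u)^2/2\le\phi(R)-\ell(R)\le u^2/2 .$$

*(c) Averaged over $h\sim\pi$, the left side of (a) equals $I$. For any map whatsoever that satisfies (2) for all $h$ and $R$, this average is at least $I$.*

*Proof.* Let $h'$ be the nearby template. Keeping only its term in $\Lambda$ gives

$$T-\ell([n])\ge-D+(h'-h)\cdot z-\delta^2/2 .\tag{8}$$

By (2) and Jensen's inequality, $\mathbb E\phi_j\le h_j^2/2$ for every $j$. The sum in (a) therefore equals $\mathbb E[\ell([n])-T]$, and (8) proves (a).

For (b), apply Markov's inequality to (2) for both $R$ and its complement. The excess $\phi-\ell$ on each is at most $u^2/2$, except with probability $e^{-u^2/2}$. Also $(h'-h)\cdot z\ge-\delta u$, except with the same probability. Subtracting the complement's excess from (8) gives the lower bound.

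For (c), any map satisfying (2) has averaged error $\mathbb E_\pi[\ell([n])-T]$, as above. It also has $\mathbb E_\pi e^{T-\log\Lambda}=\mathbb E_0e^T\le1$, so $\mathbb E_\pi T\le\mathbb E_\pi\log\Lambda$. Finally, $\mathbb E_\pi[\ell([n])-\log\Lambda]=I$. ∎

The energy map $h_j^2/2$ has total mass $\|h\|^2/2$. Its relative error is therefore at most $(2\log K+\delta^2)/\|h\|^2$, regardless of resolution or sparsity.

### 3.5 Non-Gaussian Noise in Two Detectors

Suppose the noise at H1 and L1 is independent. At each site it follows (N1) with probability $1-\varepsilon$, where $0<\varepsilon<1$. Otherwise it follows an arbitrary, unknown glitch distribution.

Let $T_{HL}$ be the statistic for all pixels from both sites. Let $T_{H|L}$ score only the H1 pixels, with all L1 pixels added to every context, and define $T_{L|H}$ similarly. Set

$$T_{\rm rob}=\min\{T_{HL},\ T_{H|L}+\log(1/\varepsilon),\ T_{L|H}+\log(1/\varepsilon)\}.$$

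This is a censored form of the coherence odds of [18], in the spirit of Huber's robust test [19].

**Theorem 5.** *For all predictors and all glitch distributions, in the absence of a signal,*

$$\mathbb P(T_{\rm rob}>\tau)\le3e^{-\tau}+\varepsilon^2 .$$

*Now use the Bayes predictor with full plans. Any test whose false-alarm probability is at most $\alpha$ for all glitch distributions has recall, in (N1) noise, at most*

$$\mathbb P_\pi(T_{\rm rob}>\tau)+\alpha e^\tau/(1-\varepsilon)^2\quad\text{for every }\tau .$$

*Proof.* If neither site glitches, Theorem 1 applied to $T_{HL}$ contributes at most $e^{-\tau}$. If only L1 glitches, condition on its data and apply Theorem 1 to $T_{H|L}$. This case contributes at most $\varepsilon\cdot e^{-\tau}/\varepsilon$, and so does the symmetric case. Both sites glitch with probability $\varepsilon^2$.

For the second claim, write $\Lambda_H$ and $\Lambda_L$ for the single-site Bayes factors. Telescoping gives

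$$e^{T_{\rm rob}}=\Lambda/\max\{1,\varepsilon\Lambda_H,\varepsilon\Lambda_L\}.$$

Choose each site's glitch distribution to be its marginal under $\mathbb P_\pi$, and call the resulting noise law $Q$. Then

$$\frac{d\mathbb P_\pi}{dQ}=\frac{\Lambda}{(1-\varepsilon+\varepsilon\Lambda_H)(1-\varepsilon+\varepsilon\Lambda_L)}\le\frac{e^{T_{\rm rob}}}{(1-\varepsilon)^2}.$$

Let $A$ be the competing test's detection region, so that $Q(A)\le\alpha$. Integrating this bound over $A\cap\{T_{\rm rob}\le\tau\}$ proves the claim. ∎

The term $\varepsilon^2$ is unavoidable. If a deterministic test fires on even one pair of windows, the two glitch distributions can be concentrated on that pair.

## 4. Discussion

### 4.1 Addressing Learning Biases

Class imbalance, limited sample variation and train–test mismatch all affect learned searches [4,5]. CERES is trained without a noise class and without clean waveforms, so there are no class weights to choose. A small or unrepresentative training set can reduce its power. It cannot invalidate Theorem 1 or the false-alarm bound of Theorem 5, which hold for all weights.

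The noise assumptions do matter. Theorem 1 treats a glitch as part of $h$, so it certifies excess strain rather than astrophysical origin. Theorem 5 addresses origin only down to $\varepsilon^2$. Lower false-alarm rates need a glitch model or an empirical background.

### 4.2 Computational Efficiency

For a template bank, one full plan costs $O(nK)$ operations, because each revealed pixel updates $K$ running log-likelihoods. This is the same order as one direct evaluation of $\Lambda$.

For a network, pixels can be revealed in $B$ blocks, with one forward pass per block. Give the pixels independent uniform labels in $[0,1]$ and order them by label. Divide $[0,1]$ into consecutive intervals of lengths $d_b\propto\gamma^{b-1}$, where $\gamma>1$. Each pixel's context consists of all earlier blocks.

**Proposition 6.** *Assume (N1) and use the Bayes predictor.*

*(a) If $h$ is one of $K$ equally weighted templates, the map $\phi^{(M)}$ from $M$ independent full plans satisfies*

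$$\mathbb E\|\phi^{(M)}-\phi^{\rm Shapley}\|_2^2\le(D^2+4D)/M .$$

*(b) With $\bar\rho^2=\mathbb E_\pi\|h\|^2$, the block plan satisfies*

$$G\le(\gamma-1)\left[I+\frac{\bar\rho^2}{2(\gamma^B-1)}\right].$$

*Proof.* (a) Fix an ordering. Let $Y_i\ge0$ be minus the log posterior probability of the true template after $i$ pixels, so that $Y_0=D$. Its increment $\xi$ equals $\Delta_j^*-\ell_j$ for the pixel just revealed, and $e^\xi$ has conditional mean one.

If the current value is $y$, then $\xi\ge-y$, so $2\xi^2\le(2y+4)\psi(\xi)$. This follows from (5) for negative $\xi$, and from $\psi(\xi)\ge\xi^2/2$ otherwise. With $V(y)=y^2+4y$,

$$V(y+\xi)-V(y)+\xi^2=(2y+4)\xi+2\xi^2\le(2y+4)(e^\xi-1).$$

The right side has mean zero. Summing over pixels gives $\mathbb E\|\Delta^*-\ell\|_2^2\le V(D)$. Given $x$, the variance of $\Delta^*$ over orderings is at most its mean squared distance from $\ell$. Averaging $M$ orderings divides that variance by $M$.

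(b) Let $S^t$ contain the pixels with labels at most $t$, and put

$$r(t)=\sum_j\mathbb E_\pi[\ell_j-\Delta_j^*(S^t\setminus j)].$$

For a fixed context $S$, the summand is the differential entropy of $x_j$ given $x_S$, minus that of $z_j$. Hence $r$ is nonnegative and nonincreasing. The Gaussian entropy bound gives $r(0)\le\sum_j\frac12\log(1+\mathbb E_\pi h_j^2)\le\bar\rho^2/2$. Telescoping along a full plan gives $\int_0^1r=I$.

With $t_b=d_1+\dots+d_b$ and $t_0=0$,

$$G+I=\sum_bd_b\,r(t_{b-1})\le d_1\bar\rho^2/2+\gamma I,$$

because $d_b\,r(t_{b-1})\le\gamma\int_{t_{b-2}}^{t_{b-1}}r$ for $b\ge2$. Substitute $d_1=(\gamma-1)/(\gamma^B-1)$. ∎

By (a), root-mean-square Shapley error $\zeta$ costs about $(D^2+4D)/\zeta^2$ sweeps, independently of $n$ and the SNR. Recent model-agnostic estimators use a number of evaluations proportional to $n/\zeta^2$ [20]. The saving comes from the detector's structure.

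Part (b) adapts the geometric schedules of Chen, Cong and Li [14]. Their factor $\log n$ becomes a logarithm of the SNR: for a bank, $G\le2(\gamma-1)D$ once $\gamma^B\ge1+\bar\rho^2/(2D)$. A trained network adds its own excess loss to this figure.

For an arbitrary existing classifier, the conditional means $\Lambda_S$ may be expensive to compute. These cost bounds do not cover that case.

## 5. Conclusions

CERES turns a Shapley map into a set of confidence statements about the strain. The Shapley rule is the most powerful linear symmetric rule that permits this, and the construction is compatible with optimal detection in Gaussian noise. Table 1 compares the two pipelines.

**Table 1.** CASPER's entries are empirical. Those of CERES are proved under the stated noise models.

| Property | CASPER | CERES |
|---|---|---|
| Detection | AUC 0.915 on real events | Optimal ROC curve with the Bayes predictor |
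| False alarms | Measured down to 0.0061 | At most $e^{-\tau}$ for any weights |
| Glitches | No bound | At most $3e^{-\tau}+\varepsilon^2$ |
| Highlighted regions | Masking test | Confidence bound on true SNR |
| Chirp recovery | Visual | Least mean error among certified maps |
| Shapley accuracy | No bound | Bounded by excess training loss and sampling error |

We have not shown that a trained CERES network exceeds CASPER, Sage or matched-filter pipelines on real data, and we have not measured its latency. Those comparisons require experiments.

## Data and Code Availability

No data were analysed and no code was run.

## Appendix A. Proof of Theorem 3

**Necessity of (6).** For nonempty $A$, define the game $u_A(S)=\mathbf 1\{A\subseteq S\}$. Take

$$F=1+\theta\prod_{i\in A}\operatorname{sgn}x_i,\qquad\theta=\pm\tfrac12 .$$

Its evidence game is $(\log F)u_A$, so $\phi_j=c\log F$ with $c=\phi_j(u_A)$. For $j\notin A$, set $h_j=0$ and send $h_i\to+\infty$ on $A$. By bounded convergence, validity implies $(1+\theta)^c\le1$ for both signs of $\theta$. Hence $c=0$.

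The games $u_A$ with $j\notin A$ span all games in which $j$ contributes nothing, so $\phi_j$ vanishes on all such games. Following Weber [21], write $\phi_j(v)=\sum_Sc_Sv(S)$. For nonempty $S\not\ni j$, apply this to the game equal to one on $S$ and $S\cup j$ and zero elsewhere. We obtain $c_S=-c_{S\cup j}$, and symmetry gives (6).

**Nonnegativity.** Fix $S\not\ni j$. With $\theta=2^{-n}$, take

$$F=1+\theta\operatorname{sgn}x_j\prod_{i\in S}\operatorname{sgn}x_i\prod_{i\notin S\cup j}(1-\operatorname{sgn}x_i).$$

When $x_i>0$ for all $i\ne j$, the only nonzero value of the evidence game is $v(S\cup j)=\log(1+\theta\operatorname{sgn}x_j)$. Set $h_j=0$ and send all other $h_i\to+\infty$. Validity gives

$$\tfrac12\big[(1+\theta)^c+(1-\theta)^c\big]\le1,\qquad c=w_{|S|}\Big/\binom{n-1}{|S|}.$$

Strict convexity rules out $c<0$.

**Tail inequalities.** We use a Reed–Solomon code, as [14] does for a different lower bound. Fix $k$ and a prime $p\ge n$. Divide the real line into $p$ bins of equal normal probability, and let $y_j\in\mathbb F_p$ be the bin containing $x_j$. Let $C$ consist of the evaluations, at $n$ distinct points, of all polynomials of degree less than $k$. For $k=0$ this means $C=\{0\}$. Take

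$$F=\tfrac12\big(1+p^{n-k}\mathbf 1\{y\in C\}\big).$$

Any $s$ coordinates of a codeword are shared by exactly $p^{\max(k-s,0)}$ codewords. So for $y\in C$,

$$\Lambda_S=\tfrac12\big(1+p^{\max(|S|-k,0)}\big).$$

The increment $v(S\cup j)-v(S)$ is zero for $|S|<k$, and at least $\log(p/2)$ otherwise. Thus $\phi([n])\ge nW_k\log(p/2)$ on an event of noise probability $p^{k-n}$. Validity with $h=0$ requires

$$p^{k-n}(p/2)^{nW_k}\le1 .$$

Letting $p\to\infty$ gives (7).

**Sufficiency.** Let $Y$ equal $s$ with probability $w_s$, and $-1$ with the remaining probability. Let $N$ be uniform on $\{0,\dots,n-1\}$. Condition (7) says that $N$ stochastically dominates $Y$, so they have a coupling with $Y\le N$.

Draw a uniformly random ordering. The number $N_j$ of predecessors of pixel $j$ is distributed as $N$. Draw $Y_j$ from the law of $Y$ given $N=N_j$, and let $S_j$ be a uniformly random subset of $Y_j$ predecessors. If $Y_j=-1$, use $q_j=g$, which gives a zero increment.

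Given $Y_j=s$, the set $S_j$ is uniform among the $s$-subsets of $[n]\setminus j$. The average over these plans is therefore (6), and the proof of Theorem 1 applies.

**Maximality.** For the Bayes score, $\mathbb E_\pi\Delta_j^*(S)$ is an averaged Kullback–Leibler divergence and hence nonnegative. Moreover,

$$\mathbb E_\pi\Delta_j^*(S\cup i)-\mathbb E_\pi\Delta_j^*(S)=I(x_i;x_j\mid x_S)\ge0 .$$

Let $m_j(s)$ be the average of $\mathbb E_\pi\Delta_j^*(S)$ over sets of size $s$, and put $m_j(-1)=0$. Then $m_j$ is nondecreasing, and summation by parts gives

$$\mathbb E_\pi\phi_j=\sum_{k=0}^{n-1}W_k\,[m_j(k)-m_j(k-1)].$$

The Shapley rule attains every upper bound in (7), so it maximises this sum.

For uniqueness, take $\pi$ uniform on $\pm(1,\dots,1)$. Each pixel's marginal differs from $g$. Any two hidden pixels have positive conditional covariance, because the posterior of the sign is nondegenerate. Every bracket above is then strictly positive, so equality forces $W_k=(n-k)/n$ for all $k$. ∎
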